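# Marked action spectrum rigidity for standard maps with trigonometric polynomial potential

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

The generalized standard maps
$$f_V(x,I)=\bigl(x+I+V'(x),\ I+V'(x)\bigr),\qquad V(x+2\pi)=V(x),$$
are of interest from two directions. They are the basic models of area-preserving twist maps, and their orbits are the equilibria of the Frenkel–Kontorova chain with potential $V$. In both subjects the fundamental invariant is the minimal action, viewed as a function of the rotation number. Does it determine $V$? We will see that among trigonometric polynomials it does, apart from at most finitely many exceptions in each degree. There is no restriction on the size of $V$.

Let $r=p/q$ be in lowest terms. A *configuration* of rotation number $r$ is a real sequence $(x_j)_{j\in\mathbb Z}$ with $x_{j+q}=x_j+2\pi p$. Its action is
$$A_V(x)=\sum_{j=0}^{q-1}\Bigl(\tfrac12(x_{j+1}-x_j)^2+V(x_j)\Bigr).$$
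The critical points of $A_V$ are periodic orbits of $f_V$, and we set $\beta_V(r)=\frac1q\min A_V$. This extends to a convex function on $\mathbb R$, known as Mather's $\beta$-function or the marked action spectrum (see [Ma]). It does not change if $V(x)$ is replaced by $V(\pm x+\theta)$, and we call such potentials *equivalent*.

For convex billiards, it is a standing problem whether the analogous invariant is injective or finite-to-one (see [Ze, Problem 8.1]). For standard maps, Fierobe and Tsodikovich [FT] ask which potentials share a given action spectrum or $\beta$-function, and they obtain local rigidity for the integrable potentials of Suris. Helfter [He] uses KAM theory to prove that $V\mapsto\beta_V$ is locally injective on typical finite-dimensional affine families of small analytic potentials. In the other direction, Li [L] constructs nontrivial deformations which preserve the actions of infinitely many periodic orbits. The rigidity results just mentioned are local, and they concern maps which are close to integrable.

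We work with the space $\mathcal T_N$, $N\ge1$, of all real trigonometric polynomials $V(x)=\sum_{|k|\le N}v_ke^{ikx}$. Our main result is this.

**Theorem 1.** *For each $N$ there are an integer $Q$ and a finite set $\mathcal E_N\subset\mathcal T_N$ with the following property. Suppose that $V,W\in\mathcal T_N$, and that $\beta_V(p/q)=\beta_W(p/q)$ for all $p/q\in[0,1]$ with $q\le Q$. Then either $V$ and $W$ are equivalent, or both belong to $\mathcal E_N$ up to translation and additive constants.*

We do not know whether $\mathcal E_N$ can be taken to be empty. For finite determination there are no exceptions, and the least possible number of values is enough. Put
$$\Phi(D)=2N(2N+2D+1)^{3D+3}.$$
We say that rationals $r_1,\dots,r_h$ are *lacunary* if their denominators satisfy $q_l>\Phi(2+2q_1+\dots+2q_{l-1})$ for $1\le l\le h$.

**Theorem 2.** *Let $r_1,\dots,r_{2N}$ be lacunary. There is a number $M$ such that every fiber of the map*
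$$\mathcal T_N\ni V\mapsto\bigl(\beta_V(r_1),\dots,\beta_V(r_{2N})\bigr)$$
*consists of at most $M$ potentials, up to translation.*

Note that $2N$ is the dimension of $\mathcal T_N$ modulo translation.

**Corollary.** *(i) Up to translation and additive constants, all but countably many trigonometric polynomials are determined by $\beta$, up to equivalence, among trigonometric polynomials of all degrees. In particular, this holds for $K\cos x$ for all but countably many $K$.*

*(ii) If the set of actions of all periodic orbits is constant along a continuous path in $\mathcal T_N$, then the path consists of translates of one potential.*

The proofs rest on a theorem of Ax. It shows that, along a family of potentials, the steps $x_{j+1}-x_j$ of a suitable long orbit behave like free variables. The kinetic energy is then the leading term of the action, and nothing in the potential energy can cancel it. The Appendix gives the analogue of Theorem 2 for multipliers.

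## §1. Minimizers.

We use the following facts from Aubry–Mather theory (see [AL] and [Ba, §3]).

**Lemma 1.1.** *The minimum of $A_V$ is attained. A minimizer of rotation number $p/q$ satisfies*
$$x_{j+1}-2x_j+x_{j-1}=V'(x_j).\tag{1.1}$$
*The points $x_0,\dots,x_{q-1}$ are distinct modulo $2\pi$, and $|x_j-x_0-2\pi jp/q|\le2\pi$ for all $j$.*

We say that $W$ is *similar* to $V$ if $W(x)=\mu V(\rho x+\theta)+\kappa$, with $\mu>0$, $\rho\in\mathbb Q^*$ and $\theta,\kappa\in\mathbb R$. Let us first dispose of such pairs.

**Lemma 1.2.** *Suppose that $V,W\in\mathcal T_N$, and that $\beta_V(p/q)=\beta_W(p/q)$ for all $p/q\in[0,1]$ with $q\le N+1$.*

*(a) If one of them is constant, then $V=W$.*

*(b) If $W$ is similar to $V$, then it is equivalent to $V$.*

*Proof.* Since $\beta_V(0)=\min V$, we may assume that $\min V=\min W=0$. Let $Z(V)$ be the set of rationals $r$ for which $V$ vanishes on some progression $x_0+2\pi r\mathbb Z$. This set contains $1$, and it is invariant under $r\mapsto r+1$ and $r\mapsto-r$. By the Cauchy–Schwarz inequality, $\beta_V(r)\ge2\pi^2r^2$, with equality exactly when $r\in Z(V)$.

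A nonconstant $V\ge0$ has at most $N$ zeros modulo $2\pi$, so the elements of $Z(V)$ have denominator at most $N$. Thus $V$ is constant if and only if $1/(N+1)\in Z(V)$. This gives (a).

For (b), we may assume that $V$ and $W$ are nonconstant. By what we have just seen, $Z(V)=Z(W)$, and this set has a least positive element. Our normalization forces $\kappa=0$, so $Z(W)=\rho^{-1}Z(V)$. Therefore $\rho=\pm1$.

It follows that $V$ and $\mu V$ have the same minimal action at $r=1/(N+1)$. If $\mu\neq1$, we may assume by symmetry that $\mu>1$. For a minimizer $x$ of $A_{\mu V}$ we have
$$A_V(x)\le A_{\mu V}(x)=\min A_V\le A_V(x).$$
So $V$ vanishes at every $x_j$. By Lemma 1.1 this gives $N+1$ zeros, which is impossible. Hence $\mu=1$. ∎

## §2. Analytic families.

By *definable* we mean globally subanalytic, that is, definable in the o-minimal structure $\mathbb R_{\rm an}$. We use two properties of such sets (see [DM]). A definable set is a finite union of connected real analytic submanifolds which are definable. In a definable family, the finite fibers have uniformly bounded cardinality.

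Fix $r=p/q$, and consider configurations with $x_0\in[0,2\pi]$. By Lemma 1.1, the minimizers lie in a compact box which does not depend on $V$. On this box $A_V(x)$ is analytic in $x$ and linear in the coefficients of $V$. So the function $V\mapsto\beta_V(r)$ is definable, and so is the set of pairs $(V,x)$ in which $x$ is a minimizer.

We call $V$ *normalized* if it has degree $n\ge1$ and $v_n=v_{-n}>0$. A nonconstant $V\in\mathcal T_N$ has at least one and at most $N$ normalized translates. Given $r_1,\dots,r_h$, we consider tuples
$$\bigl(V,\ W,\ x^{(1)},\dots,x^{(h)},\ \tilde x^{(1)},\dots,\tilde x^{(h)}\bigr).$$
Here $V\in\mathcal T_N$ is normalized, $W\in\mathcal T_N$ is nonconstant, and $x^{(l)}$, $\tilde x^{(l)}$ are minimizers of rotation number $r_l$ for $V$ and $W$ respectively. When only one potential is involved, we take $W=V$ and $\tilde x^{(l)}=x^{(l)}$. A *family* is a real analytic arc of such tuples, parametrized by $s$ near $0$, along which the degrees of $V$ and $W$ are constant.

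**Lemma 2.1.** *If a definable set of tuples contains infinitely many different $V$, then it contains a family in which $V$ depends nontrivially on $s$.*

*Proof.* Partition the set according to the degrees of $V$ and $W$, and then into connected analytic manifolds. The projection to $V$ is nonconstant on one of these, and so it is nonconstant on some analytic arc in it. ∎

We say that $V$ *moves* if some $v_k$ with $k\ne0$ is a nonconstant function of $s$.

Let $\mathcal O$ be the ring of holomorphic germs at $s=0$. Let $F$ be the algebraic closure of its fraction field, which is the field of convergent Puiseux series. In a family, the coefficients $v_k,w_k$ belong to $\mathcal O$. For each orbit $x=x^{(l)}$, so do
$$x_j,\qquad y_j:=e^{ix_j},\qquad \sigma_j:=x_{j+1}-x_j .$$
The $y_j$ and $\sigma_j$ have period $q=q_l$ in $j$. We introduce the Laurent polynomials
$$V^\circ(y)=\sum_{k\ne0}v_ky^k,\qquad P(y)=\sum_{k\neq0}ikv_ky^k .$$
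Then (1.1) and the definitions give
$$P(y_j)=\sigma_j-\sigma_{j-1},\qquad e^{i\sigma_j}=y_{j+1}/y_j,\qquad\sum_{j=0}^{q-1}\sigma_j=2\pi p.\tag{2.1}$$
The corresponding objects for $W$ are written $\tilde y_j$, $\tilde\sigma_j$, $W^\circ$, $\tilde P$.

We will need the following case of the Ax–Schanuel theorem.

**Theorem [A].** *If $m\ge1$ and $g_1,\dots,g_m\in\mathcal O$ are $\mathbb Q$-linearly independent modulo $\mathbb C$, then*
$$\operatorname{trdeg}_{\mathbb C}\mathbb C(g_1,\dots,g_m,e^{ig_1},\dots,e^{ig_m})\ge m+1 .$$

## §3. Long orbits.

Throughout this section we fix a family in which $V$ moves. For an orbit $x$, let $S(x)$ be the $\mathbb Q$-span of the steps $\sigma_j$ in $\mathcal O/\mathbb C$. Our first lemma says that this space is large when the period is large. It is an elementary count, in the spirit of the bounds for unit equations over function fields [EZ].

**Lemma 3.1.** *If $x=x^{(l)}$ has period $q$ and $D=\dim S(x)$, then $q\le\Phi(D)$.*

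*Proof.* Let $\Gamma\subset F^*/\mathbb C^*$ be the group generated by the $y_j$. It is generated by $y_0$ and the $e^{i\sigma_j}$, so it is free of rank at most $D+1$. If $g\in F\setminus\mathbb C$, then the $g$-adic valuation of $\mathbb C(g)$ extends to a $\mathbb Q$-valued valuation of $F$. Hence there are at most $D+1$ such valuations, trivial on $\mathbb C^*$, which together separate the elements of $\Gamma$.

Let $\nu$ be one of them. By (2.1), all the $P(y_j)$ lie in a $\mathbb C$-vector space of dimension at most $D+1$. On the nonzero elements of this space, $\nu$ takes at most $D+1$ values. Now consider
$$\varphi(w)=\min\{\nu(v_k)+kw:\ k\ne0,\ v_k\ne0\}.$$
This function is concave and piecewise linear. It has at most $2N-1$ corners and no horizontal piece, so it takes each value at most twice. If $\nu(y_j)$ is not a corner, then $P(y_j)\neq0$ and $\nu(P(y_j))=\varphi(\nu(y_j))$. Thus $\nu(y_j)$ takes at most $2N+2D+1$ values. It follows that the $y_j$ fall into at most $(2N+2D+1)^{D+1}$ classes modulo $\mathbb C^*$.

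Suppose that $q>\Phi(D)$. Then there is a set $J$ of $2N+1$ indices, distinct modulo $q$, on which the triple of classes of $(y_{j-1},y_j,y_{j+1})$ is constant. A germ whose exponential is constant is itself constant. So by (1.1), the germs $P(y_j)$, $j\in J$, differ by constants.

Write $y_j=c_jy$ for $j\in J$, where $y$ is one of these germs. By Lemma 1.1, the constants $c_j$ are distinct. Differentiating in $s$, we find that
$$c\ \longmapsto\ \sum_{k\ne0}ik\,\frac{d(v_ky^k)}{ds}\,c^k$$
takes the same value at $2N+1$ points of $\mathbb C^*$. This Laurent polynomial must therefore be constant, so $v_ky^k\in\mathbb C$ for all $k\ne0$.

Since $v_n=v_{-n}\neq0$, we get $v_n^2\in\mathbb C$. Then $y\in\mathbb C^*$, and so $v_k\in\mathbb C$ for all $k\neq0$. This contradicts the assumption that $V$ moves. ∎

Let $B\subset\mathcal O/\mathbb C$ be a finite-dimensional $\mathbb Q$-subspace. Consider the field generated over $\mathbb C$ by the coefficients of $V$ and $W$, together with $g$ and $e^{ig}$ for all germs $g$ whose class lies in $B$. Let $E_B$ be its algebraic closure in $F$. As in the model theory of exponentiation (see [Zi]), we keep track of the quantity
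$$\delta(B)=\operatorname{trdeg}_{\mathbb C}E_B-\dim B .$$
By Ax's theorem, $\delta(B)\ge1$ whenever $B\ne0$. We put
$$B_0=0,\qquad B_l=B_{l-1}+S(x^{(l)})+S(\tilde x^{(l)}).$$

**Lemma 3.2.** *Suppose that $r_1,\dots,r_h$ are lacunary and that $h\ge\operatorname{trdeg}_{\mathbb C}\mathbb C(v_k,w_k)$. Then there is an index $l$ with the following properties. Put $E=E_{B_{l-1}}$, and let $\xi_1,\dots,\xi_m\in\mathcal O$ represent a basis of $B_l/B_{l-1}$. Then:*

1. *$m\ge3$;*
2. *$\xi_1,\dots,\xi_m$ are algebraically independent over $E$;*
3. *$E_{B_l}$ is algebraic over $E(\xi)$, and it contains the germs $y_j$, $\tilde y_j$ of the orbits $x^{(l)}$, $\tilde x^{(l)}$.*

*Proof.* We have $\dim B_{l-1}\le2q_1+\dots+2q_{l-1}$. By Lemma 3.1 and lacunarity, $\dim S(x^{(l)})\ge\dim B_{l-1}+3$. So (1) holds for every $l$.

The steps $\sigma_j$ belong to $E(\xi)$. Since $P$ is a nonconstant Laurent polynomial over $E$, (2.1) shows that $y_j$ is algebraic over $E(\xi)$. The same is then true of $e^{i\sigma_j}=y_{j+1}/y_j$. This applies to $W$ as well, so (3) holds for every $l$.

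From (3) we obtain $\delta(B_l)\le\delta(B_{l-1})$, with equality exactly when (2) holds. If (2) failed for every $l$, we would have $\delta(B_h)\le\delta(B_0)-h\le0$. This contradicts Ax's theorem. ∎

## §4. Orbits with given action.

We keep the index $l$ of Lemma 3.2. We write $x=x^{(l)}$, $\tilde x=\tilde x^{(l)}$ and $\Xi=E_{B_l}$. Thus $E$ is algebraically closed, and $\Xi$ is an algebraic closure of the rational function field $E(\xi)$. Sums over $j$ are taken over one period.

We identify $B_l/B_{l-1}$ with the space $\mathcal L$ of rational linear forms in $\xi$. Let $u_j\in\mathcal L$ be the class of $\sigma_j$, and put $\ell_j=u_j-u_{j-1}$. Then
$$\sigma_j-u_j\in E,\qquad P(y_j)-\ell_j\in E.\tag{4.1}$$
Since $\sum u_j=0$, the $\ell_j$ have the same span as the $u_j$. We define $\tilde u_j$ and $\tilde\ell_j$ in the same way. By construction, the $u_j$ and $\tilde u_j$ together span $\mathcal L$.

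The negative of the total degree is a valuation on $E(\xi)$. We extend it to $\Xi$, and we continue to write $\deg$ for the negative of this valuation.

**Lemma 4.1.** *We have*
$$\deg\Bigl(A_V(x)-\tfrac12\sum u_j^2\Bigr)\le1,$$
*and similarly for $A_W(\tilde x)$.*

*Proof.* Let $n$ be the degree of $V$, so that $v_n$ and $v_{-n}$ are nonzero elements of $E$. If $\deg y_j\ne0$, then $V^\circ(y_j)$ and $P(y_j)$ both have degree $n\,|\deg y_j|$. If $\deg y_j=0$, then both have degree at most $0$. By (4.1), $\deg P(y_j)\le1$, so $\deg V^\circ(y_j)\le1$ in either case. Also by (4.1), $\deg(\sigma_j^2-u_j^2)\le1$. Summing over $j$ gives the Lemma. ∎

*Proof of Theorem 2.* A fiber contains at most one constant potential. Suppose that some fiber contains infinitely many normalized ones. Lemma 2.1 gives a family, with $W=V$, in which all the actions $A_V(x^{(l)})$ are constant. If $v_0$ were the only nonconstant coefficient, these actions would not be constant. So $V$ moves.

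Since $v_n=v_{-n}$, the coefficients generate a field of transcendence degree at most $2N$, and Lemma 3.2 applies. Now $A_V(x)\in\mathbb C$, so Lemma 4.1 shows that $\sum u_j^2=0$. The $u_j$ have rational coefficients, so they all vanish. This is impossible, because they span $\mathcal L$ and $m\geq 3$.

Thus each fiber contains only finitely many normalized potentials. The fibers form a definable family, so their number is uniformly bounded. ∎

For two potentials, the same comparison gives the following.

**Corollary 4.2.** *If $A_V(x)=A_W(\tilde x)$, then $\sum u_j^2=\sum\tilde u_j^2$. Further, the $\ell_j$ span $\mathcal L$, and so do the $\tilde\ell_j$.*

*Proof.* The identity follows from Lemma 4.1. It shows that the $u_j$ and the $\tilde u_j$ have the same common zeros in $\mathbb Q^m$. So they have the same span, which must be $\mathcal L$. ∎

## §5. Proof of Theorem 1.

What remains is to recover $W$ from the identity in Corollary 4.2. We will show:

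**Proposition 5.1.** *Let $r_1,\dots,r_{4N+2}$ be lacunary. Consider a family in which $V$ moves and $A_V(x^{(l)})=A_W(\tilde x^{(l)})$ for all $l$. Then $W_s$ is similar to $V_s$ for all small $s>0$.*

*Deduction of Theorem 1 and the Corollary.* Choose lacunary numbers $r_l=1/q_l$, $1\le l\le4N+2$, and put $Q=q_{4N+2}$. In particular $Q\ge N+1$. Call a pair $(V,W)$ *exceptional* if it satisfies the hypothesis of Theorem 1 but $V$ and $W$ are not equivalent. This condition is definable and symmetric. It is unaffected by translating either potential, or by adding the same constant to both. By Lemma 1.2(a), both members of an exceptional pair are nonconstant.

Let $\mathcal E_N$ be the set of normalized $V$ with $v_0=0$ which occur in an exceptional pair. If it were infinite, Lemma 2.1 would give a family of exceptional pairs in which $V$ moves. By Proposition 5.1 and Lemma 1.2(b), $V_s$ and $W_s$ would be equivalent for small $s>0$. This contradiction proves Theorem 1.

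Part (i) of the Corollary follows by taking the union of the sets $\mathcal E_N$. For (ii), note that the set of actions is countable, since an analytic function has only countably many critical values. Each $q\beta_V(p/q)$ varies continuously along the path and belongs to this set, so it is constant. By Theorem 2, the path lies in a finite union of translation classes. These are compact and disjoint, so the path lies in one of them. ∎

The proof of Proposition 5.1 occupies the rest of this section. Its hypotheses allow us to use Lemma 3.2 and Corollary 4.2, and we keep the notation of §4.

The group $\Xi^*/E^*$ is a $\mathbb Q$-vector space. We write it additively and denote the class of $g$ by $[g]$. For a line $\Lambda\subset\mathcal L$, we choose a generator $t_\Lambda$, and we let $F_\Lambda$ be the algebraic closure of $E(t_\Lambda)$ in $\Xi$. The next proof uses the differentiation device familiar from the Darmois–Skitovich theorem (see [KLR]).

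**Lemma 5.2.** *The sum of the subspaces $F_\Lambda^*/E^*$ of $\Xi^*/E^*$ is direct.*

*Proof.* Suppose that $\prod g_\Lambda\in E^*$, where $\Lambda$ runs over finitely many distinct lines and $g_\Lambda\in F_\Lambda^*$. Fix one of the lines, say $\Lambda_0$, and write $t=t_{\Lambda_0}$, $g=g_{\Lambda_0}$.

For $\lambda\in\mathbb Q^m$, the directional derivative $\partial_\lambda$ on $E(\xi)$ extends uniquely to $\Xi$. It preserves each $F_\Lambda$, where it acts as $t_\Lambda(\lambda)\,d/dt_\Lambda$. Choose $\lambda$ with $t(\lambda)\ne0$. Logarithmic differentiation gives
$$\sum_\Lambda t_\Lambda(\lambda)\,\frac1{g_\Lambda}\frac{dg_\Lambda}{dt_\Lambda}=0 .$$
For each $\Lambda\ne\Lambda_0$, choose a vector on which $t_\Lambda$ vanishes and $t$ does not. Applying the corresponding derivatives in succession kills every term except the one for $\Lambda_0$. We conclude that $g^{-1}dg/dt$ is annihilated by a power of $d/dt$, so it is a polynomial in $t$.

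Thus $dg/g$ is an exact form on the smooth projective curve with function field $E(t,g)$. Its residues, which are the orders of $g$, must all vanish. Therefore $g\in E^*$. ∎

We see from (4.1) that $y_j\in E$ if $\ell_j=0$. If $\ell_j$ spans $\Lambda$, then $y_j\in F_\Lambda\setminus E$. Let $G_\Lambda$ be the span of those $[y_j]$ and $[\tilde y_j]$ for which $\ell_j$, respectively $\tilde\ell_j$, spans $\Lambda$. By Lemma 5.2, the span of all the $[y_j]$ and $[\tilde y_j]$ is
$$G=\bigoplus_\Lambda G_\Lambda .$$
The exponential $g\mapsto[e^{ig}]$ induces a $\mathbb Q$-linear map $\varepsilon:\mathcal L\to\Xi^*/E^*$, and by (2.1),
$$\varepsilon(u_j)=[y_{j+1}]-[y_j],\qquad\varepsilon(\tilde u_j)=[\tilde y_{j+1}]-[\tilde y_j].\tag{5.1}$$

**Lemma 5.3.** *There is a line $\Lambda$ with $\dim G_\Lambda=1$ which is spanned both by some $\ell_j$ and by some $\tilde\ell_k$.*

*Proof.* By (5.1), $G$ is spanned by $\varepsilon(\mathcal L)$, $[y_0]$ and $[\tilde y_0]$. So $\dim G\le m+2$. By Corollary 4.2, the $\ell_j$ determine at least $m$ lines, and so do the $\tilde\ell_j$. Each of these lines has $\dim G_\Lambda\ge1$. If every line common to the two lists had $\dim G_\Lambda\ge2$, we would get $\dim G\ge2m$. This is impossible, since $m\ge3$. ∎

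*Proof of Proposition 5.1.* Take $\Lambda$ as in Lemma 5.3. Let $J$ and $\tilde J$ be the sets of indices modulo $q$ for which $\ell_j$, respectively $\tilde\ell_j$, spans $\Lambda$. Both are nonempty. Fix $j_0\in J$, and put $y=y_{j_0}$, $t=\ell_{j_0}$. There are nonzero rational numbers such that
$$[y_j]=\rho_j[y],\quad\ell_j=\kappa_jt\quad(j\in J),\qquad\quad[\tilde y_j]=\tilde\rho_j[y],\quad\tilde\ell_j=\tilde\kappa_jt\quad(j\in\tilde J).$$
Put $\mu_j=\rho_j\kappa_j$ and $\tilde\mu_j=\tilde\rho_j\tilde\kappa_j$.

Let $j\in\tilde J$. Write $\tilde\rho_j=a/b$ with $a,b$ integers, and choose $\tau\in\Xi$ with $\tau^b=y$. Then $\tilde y_j=c\,\tau^a$ for some $c\in E^*$, and (4.1) gives
$$\tilde P(c\,\tau^a)-\tilde\kappa_jP(\tau^b)\in E .$$
The left side is a Laurent polynomial in $\tau$ without constant term, and $\tau$ is transcendental over $E$. So this Laurent polynomial is zero. Dividing each coefficient by the corresponding exponent, we obtain the identity
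$$W^\circ(c\,\tau^a)=\tilde\mu_j\,V^\circ(\tau^b)\tag{5.2}$$
between Laurent polynomials in $\tau$.

Since $c$ is a nonzero convergent Puiseux series, we may evaluate the coefficients of (5.2) at any small $s>0$. The potentials are real, so $|v_k|=|v_{-k}|$ and $|w_k|=|w_{-k}|$. Comparing opposite coefficients, we find that $|c(s)|=1$. Let $\bar V$ and $\bar W$ denote $V_s$ and $W_s$ with their mean values subtracted. Then (5.2) says that, for some real $\tilde\theta_j$,
$$\bar W(\tilde\rho_jx+\tilde\theta_j)=\tilde\mu_j\bar V(x)\qquad(j\in\tilde J,\ x\in\mathbb R).\tag{5.3}$$
The same argument, applied to $V$ itself, gives
$$\bar V(\rho_jx+\theta_j)=\mu_j\bar V(x)\qquad(j\in J,\ x\in\mathbb R).\tag{5.4}$$
Taking supremum norms in (5.4), we see that $\mu_j=\pm1$.

It remains to arrange that the factor in (5.3) is positive. If some $\mu_j$ equals $-1$, then (5.4) allows us to change the sign of this factor by a further affine substitution with rational slope. In this case we are done.

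Suppose, then, that $\mu_j=1$ for all $j\in J$. By Corollary 4.2, $\sum u_j\otimes u_j=\sum\tilde u_j\otimes\tilde u_j$. We apply $\varepsilon$ to the first factor, use (5.1), and sum by parts. This gives
$$\sum_j[y_j]\otimes\ell_j=\sum_j[\tilde y_j]\otimes\tilde\ell_j\qquad\text{in }G\otimes\mathcal L .$$
Taking the components in $G_\Lambda\otimes\mathcal L$, we find that
$$\sum_{j\in\tilde J}\tilde\mu_j=\sum_{j\in J}\mu_j=\#J>0 .$$
Hence some $\tilde\mu_j$ is positive, and (5.3) shows that $W_s$ is similar to $V_s$. ∎

## Appendix: Multipliers

The multipliers of a periodic orbit of period $q$ are determined by the trace of $Df_V^q$. Finite determination by multipliers goes back to McMullen [Mc] for rational maps, and it was proved for Hénon maps by Cantat and Dujardin [CD]. The following is a counterpart for standard maps.

**Theorem A.1.** *Let $r_1,\dots,r_{2N-1}$ be lacunary. There is a number $M$ with the following property. For any real numbers $T_1,\dots,T_{2N-1}$, consider the $V\in\mathcal T_N$ which have, for each $l$, a minimizer of rotation number $r_l$ with trace $T_l$. Up to translation and additive constants, there are at most $M$ of them.*

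The proof isolates the leading monomial of the trace of a product of transfer matrices. Bedford and Kim [BK, §4] used this monomial to show that the fixed points of a Hénon map cannot all have the same multiplier.

*Proof.* As in the proof of Theorem 2, it suffices to exclude a family with $W=V$ and $v_0=0$ in which $V$ moves and the traces are constant. The coefficients now have transcendence degree at most $2N-1$, so Lemma 3.2 applies. We use the notation of §4. By (1.1), the trace of the orbit $x$ is
$$T=\operatorname{tr}\ \begin{pmatrix}0&1\\-1&a_{q-1}\end{pmatrix}\cdots\begin{pmatrix}0&1\\-1&a_0\end{pmatrix},\qquad a_j=2+V''(x_j)=2-\sum_k k^2v_ky_j^k .$$

Let $J=\{j:\ell_j\ne0\}$, which is nonempty. If $j\notin J$, then $a_j\in E$. If $j\in J$, then $\deg P(y_j)=1$, and the argument of Lemma 4.1 gives $\deg a_j=1$.

The trace is an affine function of each $a_j$. The coefficient of $\prod_{j\in J}a_j$ is obtained by replacing the matrices with $j\in J$ by $\operatorname{diag}(0,1)$. It equals $\prod_I\det H_I$. Here $I$ runs over the maximal cyclic intervals in the complement of $J$, and $H_I$ is the tridiagonal matrix with diagonal $(a_j)_{j\in I}$ and off-diagonal entries $-1$.

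We claim that $\det H_I\ne0$. At $s=0$, the matrix $H_I$ is a principal submatrix of the Hessian $H$ of $A_V$ at a minimizer, and $H\ge0$. If $H_I$ were singular, there would be a real vector $\eta\neq0$, supported in $I$, with $\langle H\eta,\eta\rangle=0$. The off-diagonal entries of $H$ are nonpositive, so the vector $|\eta|$ has the same property. Hence $H|\eta|=0$. But there is an index at which $\eta$ vanishes and which is adjacent to the support of $\eta$. At this index $H|\eta|$ is strictly negative. This proves the claim.

It follows that $\deg T=\#J>0$, so $T$ cannot be constant. ∎
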